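\documentclass[11pt,fleqn,a4paper]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\const}{{\rm const}}
\newcommand{\Ch}{{\rm Ch}^0_b}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\s}{\mathfrak s}
\newcommand{\Q}{\mathcal Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf
Zeroth-order conservation laws\\ of two-dimensional shallow water equations\\ via linear long waves\par}

\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
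We give a short proof of the Bihlo--Popovych classification of zeroth-order conservation laws
of the two-dimensional shallow water equations over a variable bottom.
Modulo energy, these conservation laws are identified with the linear long waves over the same bottom
whose velocity field is an infinitesimal similarity of the plane at each instant.
They are therefore determined by one invariant subspace of the long-wave operator.
This subspace and the bottom are found together,
by comparing degrees of homogeneity or by diagonalizing a symmetric $2\times2$ matrix.
Neither furcate splitting nor a classification of subalgebras is needed.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A shallow layer of fluid conserves its mass and energy over any bottom,
and over special bottoms it has further conserved densities that involve no derivatives.
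In dimensionless variables the layer is governed by the system
\begin{gather}\label{eq:SWE}
\begin{split}
&\mathbf M:=\bu_t+(\bu\cdot\nabla)\bu+\nabla h-\nabla b=\mathbf 0,\\
&N:=h_t+\nabla\cdot(h\bu)=0,
\end{split}
\end{gather}
where $\bx=(x,y)$, $\bu=(u,v)$ is the velocity, $h>0$ is the thickness of the layer
and $b=b(x,y)$ is the depth of the bottom below a reference level.

After earlier work by Aksenov and Druzhkov~\cite{AksenovDruzhkov} and by Atamanchuk-Anhel~\cite{Atamanchuk},
all the special bottoms and their conservation laws were found by Bihlo and Popovych~\cite{BihloPopovych}.
Their proof, the only complete one known to us, uses the method of furcate splitting~\cite{BPP,NikitinPopovych}.
Freezing the time in the classifying equation produces $k$ independent equations for~$b$ with eight unknown coefficients each.
The values $k=1,\dots,4$ are treated in turn, with subcases according to the rank of a block of the coefficient matrix.
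The coefficients are gauged, and for $k>1$ compatibility conditions for them are derived from commutators and solved.

The same classifying equation, with the potential~$-b$, occurs in two other problems.
One is the description of Lie symmetries of Schr\"odinger equations, which was studied by Boyer~\cite{Boyer} and revised by Nikitin~\cite{Nikitin}.
The computation outlined in~\cite{Nikitin} runs through a known list of subalgebras of the similarity algebra of three-dimensional space,
and the planar case is obtained by reduction.
The other is the description of Noether point symmetries of a particle in a potential.
Tsamparlis and Paliathanasis~\cite{TsamparlisPaliathanasis} related such symmetries to homothetic vector fields,
singled out the role of the gradient ones, and tabulated planar potentials, omitting the calculations.
Their conditions for separated solutions are the eigenvector equations for the operator~$K$ used below.
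We also mention that Ball~\cite{Ball} found closed linear ordinary differential equations
for the displacement and the dilatation of a shallow liquid in a paraboloid.
Lemma~\ref{lem:Dim} is in the same spirit.

In the present paper we reprove the classification of~\cite{BihloPopovych} in full,
including the maximality and the inequivalence of the listed cases.
Instead of freezing the time, we read the classifying equation as the wave equation
$\xi_{tt}=K\xi$ with $K\xi=\nabla\big(\nabla\cdot(b\xi)\big)$ for an infinitesimal similarity~$\xi$.
Its solutions take values in a $K$-invariant space, and $K$ maps this space to its subspace of gradient fields.
That subspace contains a dilation, or consists of translations, or is zero.
In each case a single field fixes the form of~$b$ well enough for all the other fields to be read off.
No compatibility analysis arises, no commutator is computed,
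and the only external fact used is that the Euler operator annihilates total divergences.

Section~\ref{sec:Equiv} fixes the notation and the equivalence.
In Section~\ref{sec:Result} we derive the wave equation and state the classification,
which is proved in Section~\ref{sec:Proof}.
Section~\ref{sec:Conclusion} contains closing comments.

\section{Equivalence transformations and similarities}\label{sec:Equiv}

All functions are smooth, and $b$ is defined on a connected open subset of the plane.
We write $(r,\varphi)$ for the polar coordinates, $\be_1$, $\be_2$ for the standard basis and $\bx^\perp:=(-y,x)$,
so that $r\p_r=\bx\cdot\nabla$ and $\p_\varphi=\bx^\perp\cdot\nabla$.
As usual, formulas containing~$\varphi$ or an arbitrary function~$f$ are understood locally;
for instance, $b=f(y)$ means $b_x=0$.

The classification is carried out modulo the group~$G^\sim$ of the transformations
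\begin{gather}\label{eq:Group}
\tilde t=\tau t+t_0,\quad
\tilde\bx=sO\bx+\bx_0,\quad
\tilde\bu=\frac s\tau O\bu,\quad
\tilde h=\frac{s^2}{\tau^2}h,\quad
\tilde b=\frac{s^2}{\tau^2}b+b_0
\end{gather}
with constant parameters, where $\tau\ne0$, $s>0$ and $O$ is an orthogonal matrix.
They clearly preserve the form of~\eqref{eq:SWE}.
(It was shown in~\cite{BPP} that $G^\sim$ is the entire equivalence group of the class~\eqref{eq:SWE},
but our arguments do not depend on this.)
Thus we may apply any similarity of the plane and, independently,
multiply~$b$ by a positive constant and add a constant to it.
In particular, nonzero coefficients of two homogeneous terms of~$b$ of different degrees
can be scaled to~$\pm1$ simultaneously.

Let $\s$ be the four-dimensional space of infinitesimal similarities
\begin{gather}\label{eq:Sim}
\xi=\mu\bx+c\bx^\perp+\bg,\qquad \mu,c\in\mathbb R,\quad \bg\in\mathbb R^2,
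\end{gather}
and let $\Q:=\langle r^2,x,y,1\rangle$.
The field~\eqref{eq:Sim} is a gradient if and only if $c=0$,
and the gradient of a function lies in~$\s$ if and only if the function lies in~$\Q$.
For $\xi\in\s$ we have
\begin{gather}\label{eq:Div}
\nabla\cdot(b\xi)=\mu(rb_r+2b)+cb_\varphi+\bg\cdot\nabla b.
\end{gather}
Since $\Q$ is invariant under $r\p_r$, $\p_\varphi$, $\p_x$ and~$\p_y$, it follows that
\begin{gather}\label{eq:QInv}
\nabla\cdot(q\xi)\in\Q\quad\mbox{for all}\quad q\in\Q,\ \xi\in\s.
\end{gather}

\section{Determining equations and classification result}\label{sec:Result}

Zeroth-order conservation laws are represented by their characteristics.
These are the triples $\gamma=(\gamma^1,\gamma^2,\gamma^3)$ of functions of $(t,x,y,u,v,h)$
for which $\gamma\cdot(\mathbf M,N)$ is a total divergence with respect to $(t,x,y)$.
Following~\cite{BihloPopovych}, we denote the space of such triples by~$\Ch$.
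Put
\[
B:=\tfrac12|\bu|^2+h-b,\qquad e:=\tfrac12h(|\bu|^2+h-2b).
\]
The next assertion is a vector form of the determining equations of~\cite[Section~3]{BihloPopovych};
for a flat bottom see also~\cite{AncoDar}.
We derive it from the balances of energy, momentum and mass.

\begin{proposition}\label{pro:Wave}
The space $\Ch$ consists of the triples
\begin{gather}\label{eq:Gamma}
\gamma=-2F\,(h\bu,\,B)+(h\xi,\,\xi\cdot\bu)-\psi\,(\mathbf 0,\,1),
\end{gather}
where the vector field $\xi(t,\bx)$ belongs to~$\s$ for each~$t$,
the function $F(t)$ is an antiderivative of $\frac12\nabla\cdot\xi$,
and $\xi$ and the function $\psi(t,\bx)$ satisfy the system
\begin{gather}\label{eq:Wave}
\xi_t=\nabla\psi,\qquad \psi_t=\nabla\cdot(b\xi).
\end{gather}
\end{proposition}

\begin{proof}
Let $\gamma\in\Ch$. The expression $\gamma\cdot(\mathbf M,N)$ is affine in the first derivatives of $(u,v,h)$.
The triples of coefficients of the $t$-, $x$- and $y$-derivatives are, respectively,
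\[
\gamma,\qquad u\gamma+(h\gamma^3,0,\gamma^1),\qquad v\gamma+(0,h\gamma^3,\gamma^2).
\]
The Euler operator annihilates this expression \cite[Theorem~4.7]{Olver}.
Collecting the coefficients of first derivatives in this condition,
we see that each of the three triples has zero curl with respect to $(u,v,h)$.
For the first triple this means $\gamma^1_v=\gamma^2_u$, $\gamma^1_h=\gamma^3_u$, $\gamma^2_h=\gamma^3_v$,
and then the other two give
\[
\gamma^1=h\gamma^3_u,\quad \gamma^2=h\gamma^3_v,\quad
\gamma^1_u=\gamma^2_v=h\gamma^3_h,\quad \gamma^1_v=\gamma^2_u=0.
\]
Hence $\gamma^3_{uh}=\gamma^3_{vh}=\gamma^3_{uv}=0$, $\gamma^3_{uu}=\gamma^3_{vv}=\gamma^3_h$ and $\gamma^3_{hh}=\gamma^3_{uuh}=0$.
Thus $\gamma^3_h=:-2F$ does not depend on $(u,v,h)$,
and $\gamma$ has the form~\eqref{eq:Gamma} with uniquely determined $F$, $\xi$ and~$\psi$ depending on $(t,\bx)$.

Now take any triple~\eqref{eq:Gamma} with coefficients depending on $(t,\bx)$.
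The identities
\begin{gather*}
h\bu\cdot\mathbf M+BN=e_t+\nabla\cdot(Bh\bu),\\
h\mathbf M+N\bu=(h\bu)_t+\nabla\cdot(h\bu\otimes\bu)+\tfrac12\nabla h^2-h\nabla b
\end{gather*}
and the Leibniz rule yield, with total derivatives on the right-hand side,
\begin{gather}\label{eq:Current}
\gamma\cdot(\mathbf M,N)=(h\gamma^3+Fh^2)_t+\nabla\cdot\big(h\gamma^3\bu+\tfrac12h^2\xi\big)-hR,
\end{gather}
where
\begin{gather*}
R=-2B\,\bu\cdot\nabla F+\big(\bu\cdot(\bu\cdot\nabla)\xi-F_t|\bu|^2\big)+\big(\tfrac12\nabla\cdot\xi-F_t\big)h\\
\qquad{}+(\xi_t-\nabla\psi)\cdot\bu+(\xi\cdot\nabla b+2F_tb-\psi_t).
\end{gather*}
On the polynomial $hR$ in $(u,v,h)$ the Euler operator acts as the gradient in these variables.
Therefore $\gamma\in\Ch$ if and only if $R=0$.
The terms of~$R$ cubic in~$\bu$ vanish exactly when $F=F(t)$.
The quadratic ones then give $\xi^1_x=\xi^2_y=F_t$ and $\xi^2_x=-\xi^1_y=:c$.
As $c_x=-\xi^1_{xy}=0$ and $c_y=\xi^2_{xy}=0$, these equations say that $\xi\in\s$ and $\nabla\cdot\xi=2F_t$.
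The rest of the condition $R=0$ is~\eqref{eq:Wave}.
\end{proof}

Where $b>0$, the system~\eqref{eq:Wave} is the linearization of~\eqref{eq:SWE} at the state of rest $\bu=\mathbf 0$, $h=b$.
It describes long waves with velocity~$\xi$ and surface elevation~$-\psi$.
The conserved current corresponding to~$\gamma$ is displayed in~\eqref{eq:Current}.

To pass to the notation of~\cite{BihloPopovych}, write $F=F^1$ and solve the first equation of~\eqref{eq:Wave}:
\[
\xi=F^1_t\bx+c\bx^\perp+(F^2,F^3),\qquad \psi=\tfrac12F^1_{tt}r^2+F^2_tx+F^3_ty-F^4.
\]
Here $F^1,\dots,F^4$ are functions of~$t$, and $c$ is constant because $\xi_t$ is a gradient.
Then $\gamma=c\Lambda^0+\Lambda^1_b(F^1)+\Lambda^2(F^2)+\Lambda^3(F^3)+\Lambda^4(F^4)$ with
\begin{gather}\label{eq:Lambda}
\begin{split}
&\Lambda^0:=(h\bx^\perp,\,xv-yu),\qquad
 \Lambda^1_b(F):=\big(h(F_t\bx-2F\bu),\,-2FB+F_t\,\bx\cdot\bu-\tfrac12F_{tt}r^2\big),\\
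&\Lambda^2(F):=(Fh,0,Fu-F_tx),\quad
 \Lambda^3(F):=(0,Fh,Fv-F_ty),\quad
 \Lambda^4(F):=(0,0,F),
\end{split}
\end{gather}
and the second equation of~\eqref{eq:Wave} becomes the classifying equation
\begin{gather}\label{eq:Classifying}
F^1_t(rb_r+2b)+cb_\varphi+F^2b_x+F^3b_y=\tfrac12F^1_{ttt}r^2+F^2_{tt}x+F^3_{tt}y-F^4_t.
\end{gather}

\begin{theorem}[Bihlo and Popovych~\cite{BihloPopovych}]\label{thm:Main}
For every~$b$, the space~$\Ch$ contains the characteristics $\Lambda^4(1)$ and~$\Lambda^1_b(1)$ of mass and energy.
In the list below, $f$ is an arbitrary smooth function, $\beta>0$, $\varepsilon=\pm1$ and $\delta\in\{0,1\}$.

{\rm(i)} If $\dim\Ch>2$, then a transformation from~$G^\sim$ reduces~$b$ to one of the listed forms
in such a way that $\Lambda^4(1)$, $\Lambda^1_b(1)$ and the triples given for this form constitute a basis of~$\Ch$.

{\rm(ii)} For each listed~$b$, the given triples belong to~$\Ch$.
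They complete $\Lambda^4(1)$ and $\Lambda^1_b(1)$ to a basis,
except when $b$ is from Cases~1--6 and is $G^\sim$-equivalent to a bottom from Cases~7--14.

{\rm(iii)} Apart from these exceptions, bottoms from different cases or subcases,
or with different values of $\beta$, $\varepsilon$ or~$\delta$, are $G^\sim$-inequivalent.
\end{theorem}

\begin{enumerate}\itemsep=.7ex
\item $b=r^{-2}f(\varphi+\beta\ln r)$:\quad $\Lambda^1_b(t)-\beta\Lambda^0$;
\item $b=f(r)+\delta\varphi$:\quad $\Lambda^0-\delta\Lambda^4(t)$;
\item
\begin{enumerate}
\item $b=r^{-2}f(\varphi)$:\quad $\Lambda^1_b(t)$, $\Lambda^1_b(t^2)$;
\item $b=r^{-2}f(\varphi)+\frac12r^2$:\quad $\Lambda^1_b(e^{2t})$, $\Lambda^1_b(e^{-2t})$;
\item $b=r^{-2}f(\varphi)-\frac12r^2$:\quad $\Lambda^1_b(\cos2t)$, $\Lambda^1_b(\sin2t)$;
\end{enumerate}
\item $b=f(y)+\delta x$:\quad $\Lambda^2(1)-\delta\Lambda^4(t)$, \ $\Lambda^2(t)-\frac12\delta\Lambda^4(t^2)$;
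\item $b=f(y)+\frac12x^2$:\quad $\Lambda^2(e^t)$, $\Lambda^2(e^{-t})$;
\item $b=f(y)-\frac12x^2$:\quad $\Lambda^2(\cos t)$, $\Lambda^2(\sin t)$;
\item
\begin{enumerate}
\item $b=\varepsilon r^{-2}$:\quad $\Lambda^1_b(t)$, $\Lambda^1_b(t^2)$, $\Lambda^0$;
\item $b=\varepsilon r^{-2}+\frac12r^2$:\quad $\Lambda^1_b(e^{2t})$, $\Lambda^1_b(e^{-2t})$, $\Lambda^0$;
\item $b=\varepsilon r^{-2}-\frac12r^2$:\quad $\Lambda^1_b(\cos2t)$, $\Lambda^1_b(\sin2t)$, $\Lambda^0$;
\end{enumerate}
\item
\begin{enumerate}
\item $b=\varepsilon y^{-2}+\delta x$:\quad
$\Lambda^1_b(t)+\frac32\delta\Lambda^2(t^2)-\frac12\delta^2\Lambda^4(t^3)$, \
$\Lambda^1_b(t^2)+\delta\Lambda^2(t^3)-\frac14\delta^2\Lambda^4(t^4)$,\\[.5ex]
$\Lambda^2(1)-\delta\Lambda^4(t)$, \ $\Lambda^2(t)-\frac12\delta\Lambda^4(t^2)$;
\item $b=\varepsilon y^{-2}+\frac12r^2$:\quad $\Lambda^1_b(e^{2t})$, $\Lambda^1_b(e^{-2t})$, $\Lambda^2(e^t)$, $\Lambda^2(e^{-t})$;
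\item $b=\varepsilon y^{-2}-\frac12r^2$:\quad $\Lambda^1_b(\cos2t)$, $\Lambda^1_b(\sin2t)$, $\Lambda^2(\cos t)$, $\Lambda^2(\sin t)$;
\end{enumerate}
\item $b=\frac12x^2+\frac12\beta^2y^2$, $\beta<1$:\quad
$\Lambda^2(e^t)$, $\Lambda^2(e^{-t})$, $\Lambda^3(e^{\beta t})$, $\Lambda^3(e^{-\beta t})$;
\item $b=\frac12x^2+\delta y$:\quad
$\Lambda^2(e^t)$, $\Lambda^2(e^{-t})$, \ $\Lambda^3(1)-\delta\Lambda^4(t)$, \ $\Lambda^3(t)-\frac12\delta\Lambda^4(t^2)$;
\item $b=\frac12x^2-\frac12\beta^2y^2$:\quad
$\Lambda^2(e^t)$, $\Lambda^2(e^{-t})$, $\Lambda^3(\cos\beta t)$, $\Lambda^3(\sin\beta t)$;
\item $b=-\frac12x^2+\delta y$:\quad
$\Lambda^2(\cos t)$, $\Lambda^2(\sin t)$, \ $\Lambda^3(1)-\delta\Lambda^4(t)$, \ $\Lambda^3(t)-\frac12\delta\Lambda^4(t^2)$;
\item $b=-\frac12x^2-\frac12\beta^2y^2$, $\beta<1$:\quad
$\Lambda^2(\cos t)$, $\Lambda^2(\sin t)$, $\Lambda^3(\cos\beta t)$, $\Lambda^3(\sin\beta t)$;
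\item
\begin{enumerate}
\item $b=0$:\quad
$\Lambda^1_b(t)$, $\Lambda^1_b(t^2)$, $\Lambda^0$, $\Lambda^2(1)$, $\Lambda^2(t)$, $\Lambda^3(1)$, $\Lambda^3(t)$;
\item $b=x$:\quad
$\Lambda^1_b(t)+\frac32\Lambda^2(t^2)-\frac12\Lambda^4(t^3)$, \
$\Lambda^1_b(t^2)+\Lambda^2(t^3)-\frac14\Lambda^4(t^4)$, \ $\Lambda^0-\frac12\Lambda^3(t^2)$,\\[.5ex]
$\Lambda^2(1)-\Lambda^4(t)$, \ $\Lambda^2(t)-\frac12\Lambda^4(t^2)$, \ $\Lambda^3(1)$, $\Lambda^3(t)$;
\item $b=\frac12r^2$:\quad
$\Lambda^1_b(e^{2t})$, $\Lambda^1_b(e^{-2t})$, $\Lambda^0$, $\Lambda^2(e^t)$, $\Lambda^2(e^{-t})$, $\Lambda^3(e^t)$, $\Lambda^3(e^{-t})$;
\item $b=-\frac12r^2$:\quad
$\Lambda^1_b(\cos2t)$, $\Lambda^1_b(\sin2t)$, $\Lambda^0$, $\Lambda^2(\cos t)$, $\Lambda^2(\sin t)$, $\Lambda^3(\cos t)$, $\Lambda^3(\sin t)$.
\end{enumerate}
\end{enumerate}

\begin{remark}
The bottoms, their numbering and the dimensions are those of~\cite{BihloPopovych},
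but we have corrected misprints in the characteristics as they appear in the arXiv text of that paper.
The minus signs between the $\Lambda$'s in Cases 1, 2, 8a, 10, 12 and~14b are printed there as plus signs,
and the $\Lambda^4$-terms of Case~4 are missing.
As a check, for $b=x$ the system~\eqref{eq:SWE} implies $(hu)_t+(hu^2+\frac12h^2)_x+(huv)_y=h$.
The conserved density is thus $h(u-t)$, and its characteristic is $\Lambda^2(1)-\Lambda^4(t)$.
\end{remark}

\begin{corollary}
The possible values of $\dim\Ch$ are $2$, $3$, $4$, $5$, $6$ and~$9$, and the last one is attained exactly for $b\in\Q$.
\end{corollary}

\section{Proof of the classification}\label{sec:Proof}

\subsection{The invariant subspace}

Consider the linear operator
\[
K\xi:=\nabla\big(\nabla\cdot(b\xi)\big)
\]
on vector fields.
Let $W$ be the largest subspace of~$\s$ that $K$ maps into itself, i.e., the sum of all such subspaces,
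and let $U$ consist of the fields in~$W$ with $c=0$.
Since $K\xi$ is a gradient,
\begin{gather}\label{eq:KW}
KW\subseteq U\qquad\mbox{and}\qquad \nabla\cdot(b\xi)\in\Q\quad\mbox{for all}\quad \xi\in W.
\end{gather}

\begin{lemma}\label{lem:Dim}
The field~$\xi$ of any $\gamma\in\Ch$ lies in~$W$ for each~$t$, and
\[
\dim\Ch=2+\dim W+\dim U.
\]
\end{lemma}

\begin{proof}
Let $P$ be the space of functions of~$\bx$ whose gradients lie in~$W$, so that $\dim P=\dim U+1$.
For $\gamma\in\Ch$, the span of all the fields $\xi(t,\cdot)$ is a subspace of~$\s$.
Being finite-dimensional, it contains $\xi_t=\nabla\psi$ and $\xi_{tt}=K\xi$.
Hence it is $K$-invariant, and $(\xi,\psi)$ takes values in $W\oplus P$.
Conversely, the right-hand side of~\eqref{eq:Wave} maps $W\oplus P$ into itself.
On this space, \eqref{eq:Wave}~is a linear system of ordinary differential equations with constant coefficients,
which has $\dim W+\dim P$ independent solutions.
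The integration constant in~$F$ adds one dimension.
\end{proof}

Constant $F^1$ and $F^4$ with $F^2=F^3=c=0$ solve~\eqref{eq:Classifying} for any~$b$.
This gives $\Lambda^1_b(1)$ and~$\Lambda^4(1)$, and by the lemma there are further characteristics if and only if $W\ne0$.

A transformation~\eqref{eq:Group} pushes $\xi\in\s$ forward to the field $\tilde\xi(\tilde\bx)=sO\xi(\bx)$,
which lies in~$\s$ and has the same $\mu$ and~$|c|$.
As $\nabla\cdot\xi$ is constant, the chain rule shows that the operator~$\tilde K$ of the bottom~$\tilde b$ satisfies
\begin{gather}\label{eq:Cov}
\tilde K\tilde\xi=\tau^{-2}\,\widetilde{K\xi}.
\end{gather}
So $W$ and~$U$ are pushed forward to their counterparts for~$\tilde b$, and we can use~$G^\sim$ freely.

\subsection{Determining the bottom}\label{sec:Bottom}

Additive constants in~$b$ are dropped throughout.
If $b\in\Q$, then $W=\s$ by~\eqref{eq:QInv},
and $b$ is equivalent to $0$, $x$ or~$\pm\frac12r^2$. This is Case~14.
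Assume from now on that $b\notin\Q$ and $W\ne0$. There are three possibilities for~$U$.

\medskip\par\noindent{\bf\boldmath $U$ contains a nonconstant field.}
After a shift of the origin, $\bx\in W$, and so $(r\p_r+2)b\in\Q$ by~\eqref{eq:KW}.
On~$\Q$ the operator $r\p_r$ is diagonal with the eigenvalues $0$, $1$ and~$2$.
Hence $r\p_r+2$ is invertible on~$\Q$, and
\[
b=p+\tfrac12\lambda r^2+\bd\cdot\bx,\qquad rp_r=-2p,\quad p\not\equiv0,
\]
with a constant~$\lambda$ and a constant vector~$\bd$.
From $K\bx=4\lambda\bx+3\bd$ we get $\bd\in W$.
For any $\xi=\mu\bx+c\bx^\perp+\bg\in W$, the relations \eqref{eq:Div}, \eqref{eq:QInv} and~\eqref{eq:KW} give
\[
\nabla\cdot(p\xi)=cp_\varphi+\bg\cdot\nabla p\in\Q.
\]
The operator $r\p_r$ multiplies the two summands by $-2$ and~$-3$, respectively.
Eigenfunctions with distinct eigenvalues are linearly independent, and therefore
\begin{gather}\label{eq:Split}
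cp_\varphi=0,\qquad \bg\cdot\nabla p=0\qquad\mbox{for all}\quad\xi\in W.
\end{gather}
\begin{itemize}\itemsep=0ex
\item
If some $\xi\in W$ has $c\ne0$, then $p=\varepsilon r^{-2}$ with a constant $\varepsilon\ne0$.
Now~\eqref{eq:Split} forces $\bg=\mathbf 0$ throughout~$W$. Thus $W=\langle\bx,\bx^\perp\rangle$ and $\bd=\mathbf 0$.
\item
If some $\xi\in W$ has $\bg\ne\mathbf 0$, we rotate this~$\bg$ to the direction of~$\be_1$ and get $p=\varepsilon y^{-2}$ with $\varepsilon\ne0$.
Now~\eqref{eq:Split} forces $c=0$ and $\bg\in\langle\be_1\rangle$ throughout~$W$.
Thus $W=\langle\bx,\be_1\rangle$ and $\bd=\delta\be_1$. For $\lambda\ne0$, a shift of~$x$ makes $\delta=0$.
\item
Otherwise $W=\langle\bx\rangle$, $\bd=\mathbf 0$ and $p=r^{-2}f(\varphi)$.
\end{itemize}
Scalings and the reflection of~$x$ give $\lambda\in\{0,1,-1\}$, $\varepsilon=\pm1$ and $\delta\in\{0,1\}$.
We obtain Cases~7, 8 and~3, respectively.

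\medskip\par\noindent{\bf\boldmath $U\ne0$ consists of constant fields.}
On constant fields, $K$ is multiplication by the Hessian matrix of~$b$.
So $K$ restricts to a symmetric operator on~$U$.
We rotate the axes so that $\be_1\in U$ is an eigenvector, which means that $b_{xx}=\lambda=\const$ and $b_{xy}=0$.
The operator $\p_x\p_y$ annihilates~$\Q$, and hence for any $\xi\in W$
\[
0=\p_x\p_y\nabla\cdot(b\xi)=\xi\cdot\nabla b_{xy}+4\mu b_{xy}+c(b_{yy}-b_{xx})=c(b_{yy}-\lambda).
\]
Since $b\notin\Q$, we have $b_{yy}\not\equiv\lambda$. Thus $c=0$, that is, $W=U$.
\begin{itemize}\itemsep=0ex
\item
If $W=\langle\be_1\rangle$, we write $b=f(y)+\frac12\lambda x^2+\delta x$ and normalize $\lambda$ and~$\delta$ as above.
The values $\lambda=0,1,-1$ give Cases~4, 5 and~6.
\item
If $W=\langle\be_1,\be_2\rangle$, then $b_{yy}=\nu$ is also constant, and $\nu\ne\lambda$.
We order the axes so that $\lambda>0>\nu$ if $\lambda\nu<0$, and $|\lambda|>|\nu|$ otherwise.
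Shifts, scalings and the reflection of~$y$ lead to $b=\frac12\lambda x^2+\frac12\nu y^2+\delta y$
with $\lambda=\pm1$, $\delta\in\{0,1\}$ and $\nu\delta=0$.
The signs $(+,+)$, $(+,0)$, $(+,-)$, $(-,0)$, $(-,-)$ of $(\lambda,\nu)$ give Cases~9--13.
\end{itemize}

\par\noindent{\bf\boldmath $U=0$.}
Then $W$ is spanned by a single field~$\xi$ with $c\ne0$, and $K\xi=\mathbf 0$ by~\eqref{eq:KW}.
The linear part of~$\xi$ is invertible, so a shift of the origin makes $\bg=\mathbf 0$, and
\[
\mu(rb_r+2b)+cb_\varphi=\const.
\]
If $\mu=0$, then $b=f(r)+\delta\varphi$, where $\delta\in\{0,1\}$ after a scaling and a reflection. This is Case~2.
If $\mu\ne0$, a shift of~$b$ removes the constant, and $b=r^{-2}f(\varphi+\beta\ln r)$ with $\beta=-c/\mu$.
A~reflection, if necessary, makes $\beta>0$. This is Case~1.

\subsection{Bases, maximality and inequivalence}

The first three columns of the following table collect the results of Section~\ref{sec:Bottom}.
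The last column is the equation~\eqref{eq:Classifying} written for the given~$b$
and for $\xi=F^1_t\bx+c\bx^\perp+(F^2,F^3)$ in the given subspace,
after comparing the coefficients of $r^2$, $x$, $y$ and~$1$.

\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
Cases & $W$ & $b$ & Equation~\eqref{eq:Classifying}\\
\hline
1 & $\langle\bx-\beta\bx^\perp\rangle$ & $r^{-2}f(\varphi+\beta\ln r)$ & $F^4_t=0$ \ (here $F^1_t=-c/\beta$)\\
2 & $\langle\bx^\perp\rangle$ & $f(r)+\delta\varphi$ & $F^4_t=-\delta c$\\
3 & $\langle\bx\rangle$ & $r^{-2}f(\varphi)+\frac12\lambda r^2$ & $F^1_{ttt}=4\lambda F^1_t$, \ $F^4_t=0$\\
4--6 & $\langle\be_1\rangle$ & $f(y)+\frac12\lambda x^2+\delta x$ & $F^2_{tt}=\lambda F^2$, \ $F^4_t=-\delta F^2$\\
7 & $\langle\bx,\bx^\perp\rangle$ & $\varepsilon r^{-2}+\frac12\lambda r^2$ & $F^1_{ttt}=4\lambda F^1_t$, \ $F^4_t=0$\\
8 & $\langle\bx,\be_1\rangle$ & $\varepsilon y^{-2}+\frac12\lambda r^2+\delta x$ &
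 $F^1_{ttt}=4\lambda F^1_t$, \ $F^2_{tt}=\lambda F^2+3\delta F^1_t$, \ $F^4_t=-\delta F^2$\\
9--13 & $\langle\be_1,\be_2\rangle$ & $\frac12\lambda x^2+\frac12\nu y^2+\delta y$ &
 $F^2_{tt}=\lambda F^2$, \ $F^3_{tt}=\nu F^3$, \ $F^4_t=-\delta F^3$\\
14 & $\s$ & $\frac12\lambda r^2+\delta x$ & as in Case~8, and $F^3_{tt}=\lambda F^3-\delta c$\\
\hline
\end{tabular}
\end{center}

In each case, the triples listed in Theorem~\ref{thm:Main} satisfy the equations of the last column
and are linearly independent modulo $\Lambda^4(1)$ and~$\Lambda^1_b(1)$.
Their number is $\dim W+\dim U$, so Lemma~\ref{lem:Dim} proves~(i).

The substitution into~\eqref{eq:Classifying} is valid for every~$f$.
Hence for every listed~$b$ the given triples are characteristics, and $W$ contains the tabulated subspace.
By Lemma~\ref{lem:Dim}, we get a basis exactly when $W$ equals this subspace.
Section~\ref{sec:Bottom} shows that $\dim W\leqslant2$ for $b\notin\Q$, so equality always holds in Cases~7--14.
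It follows, again by Section~\ref{sec:Bottom}, that $\dim W\geqslant2$ if and only if $b$ is equivalent to a bottom from Cases~7--14.
The subspaces in Cases~1--6 are one-dimensional, and (ii) is proved.

For~(iii) we use~\eqref{eq:Cov}.
The rows of the table are distinguished by $\dim W$ and by which of $\mu$ and~$c$ vanish identically on~$W$.
The eigenvalues of $K|_W$ are invariant up to a common positive factor.
In the last six rows they are
\[
(4\lambda),\quad(\lambda),\quad(4\lambda,0),\quad(4\lambda,\lambda),\quad(\lambda,\nu),\quad(4\lambda,\lambda,\lambda,0),
\]
and so they determine the normalized values of $\lambda$ and~$\nu$.
In Case~1, $\beta=|c/\mu|$ is invariant.
In Cases~7 and~8, $\varepsilon$ is the sign of $\Delta^2b$, where $\Delta$ is the Laplacian.
Finally, wherever $\delta$ occurs in the table, $\delta=0$ if and only if
$\xi\cdot\nabla b=0$ for all $\xi\in W$ with $\mu=0$ and $K\xi=\mathbf 0$, which is an invariant condition.
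This completes the proof of Theorem~\ref{thm:Main}.\hfill$\square$

\section{Conclusion}\label{sec:Conclusion}

The zeroth-order conservation laws of the system~\eqref{eq:SWE} are governed by
the largest space~$W$ of infinitesimal similarities that the long-wave operator preserves.
Up to equivalence there are eight nonzero possibilities for~$W$,
and the finer division in Theorem~\ref{thm:Main} comes from normalizing constants.
The formula $\dim\Ch=2+\dim W+\dim U$ explains the pattern of the list.
Each independent translation or dilation in~$W$ contributes a pair of conservation laws,
whereas a field with nonzero curl adds only one.

Proposition~\ref{pro:Wave} concerns characteristics that involve no derivatives.
Our argument therefore does not address the questions raised in~\cite{BihloPopovych}
about conservation laws of higher order, nor the classification up to arbitrary point transformations.

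\end{document}
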